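\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Ind}{Ind}

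\begin{document}
\title[Minimal Quadratic Differential Strata]{Birational Geometry of Minimal Quadratic Differential Strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the projectivised stratum of primitive quadratic differentials with a single zero is unirational in genus $3\le g\le 6$ and of general type in every genus $g\ge 8$. In particular, its Kodaira dimension is determined in all genera except $7$.
\end{abstract}
\maketitle

\section{Introduction}

We work over $\CC$. For $g\ge 3$ and a partition $\mu=(\mu_1,\dots,\mu_n)$ of $4g-4$ with entries $\mu_i\ge -1$, consider the locus
$$\left\{[C,p_1,\dots,p_n]\in\Mcal_{g,n}:\Ocal_C\left(\sum_{i=1}^n\mu_ip_i\right)\cong\omega_C^{\otimes 2}\right\}.$$
Discarding the components formed by squares of abelian differentials leaves the \textit{quadratic stratum} $\PP\Qcal_g(\mu)$, which has dimension $2g-3+n$ (see e.g. \cite{BCGGM}). This paper is about the \textit{minimal} stratum and a companion with one simple pole,
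$$\Qcal_g:=\PP\Qcal_g(4g-4)\quad\text{and}\quad\Pcal_g:=\PP\Qcal_g(4g-3,-1),$$
of dimensions $2g-2$ and $2g-1$. By \cite{Lan} and \cite{CM}, the space $\Qcal_g$ is irreducible for $g\ne 4$, the space $\Qcal_4$ has two components, and $\Pcal_4$ and $\Pcal_5$ are irreducible.

\vspace{0.5em}
The model for the birational study of such spaces is $\Mbar_g$, which is unirational for $g\le 14$ (see \cite{Ver}) and of general type for $g\ge 22$ (\cite{HM}, \cite{EH87}, \cite{FJP}). Strata of abelian differentials undergo a similar transition. In low genus they are uniruled, and often unirational, by \cite{Bar} and \cite{Bud21}. Their minimal odd component is of general type for $g\ge 13$ by \cite{CCM}, and so is the minimal even one in large genus by \cite{BCM}.

\vspace{0.5em}
For quadratic strata with positive $\mu$, the following is known:
\begin{itemize}
\item all components are uniruled when $3\le g\le 6$, by \cite{Bar}, \cite{Bud21} and \cite{Bud24}, and
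\item some strata with many zeroes are of general type because they are generically finite covers of a space $\Mcal_{g,m}$, for instance $\PP\Qcal_7(1^{24})$, see \cite{Bud24}.
\end{itemize}
In \cite{Bud24}, Bud states the expectation that quadratic strata are of general type from genus $7$ on. We confirm this for the minimal strata with one possible exception, and we improve uniruledness to unirationality below that range.

\begin{theorem}\label{thm:main}
The components of the coarse moduli space $\Qcal_g$ are as in the table below:
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|}
\hline
$3\le g\le 6$ & $g\ge 8$\\
\hline
unirational & of general type\\
\hline
\end{tabular}
\end{center}
\end{theorem}

The cases $g=3,4$ are elementary and close to the constructions of \cite{CM}. On the way to $g=5,6$ we also obtain the next result.

\begin{theorem}\label{thm:poles}
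The strata $\PP\Qcal_4(13,-1)$ and $\PP\Qcal_5(17,-1)$ are unirational.
\end{theorem}

The proofs follow the steps below. The first two concern low genus.

\vspace{0.5em}
\textbf{(1)} We glue the zero and a pole of a differential of genus $g-1$, and we place the resulting nodal curve on a rational surface. There it moves in a pencil whose smooth members lie in a stratum of genus $g$.

\vspace{0.5em}
\textbf{(2)} Starting from plane quartics, we reach $\Pcal_4$ on a quadric, then $\Pcal_5$ on a Coble surface, and finally $\Qcal_5$ and $\Qcal_6$ on del Pezzo surfaces. These last pencils are the ones behind the uniruledness results of \cite{Bar}, \cite{Bud21} and \cite{Bud24}; we parametrise them by a singular member.

\vspace{0.5em}
\textbf{(3)} For $g\ge 8$, we attach a metric graph to each divisor on a smooth model of $\Qcal_g$. In terms of this graph we bound the canonical class and the vanishing of the Weierstrass divisor.

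\vspace{0.5em}
\textbf{(4)} As in \cite{CCM}, we combine the Weierstrass divisor with a divisor of Brill--Noether type. The required inequality is reduced to an elementary estimate for the cuts of the graph.

\vspace{0.5em}
\textbf{(5)} Automorphisms can make the edges of the graph short. We show that their ages, in the sense of Reid and Tai \cite{Tai}, make up for the loss.

\begin{remark}
The case $g=7$ remains open. There the estimate in step \textbf{(4)} fails for the graph with two edges of slopes $11$ and $1$, where it gives $25/28$ instead of the required $1$.
\end{remark}

\section{The Smoothing Result}

All our pencils are produced by the following statement.

\begin{theorem}\label{thm:pencil}
Let $S$ be a smooth projective rational surface and $\Gamma\subset S$ an integral curve whose only singularity is a node $P$. Let $\nu:C\to\Gamma$ be the normalisation, with $\nu^{-1}(P)=\{p,q\}$. Suppose that
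$$\nu^*\Ocal_S(\Gamma)\cong\Ocal_C(kp+q+D),$$
where $k\ge 2$ and $D\ge 0$ is reduced and disjoint from $p,q$. Then $\Gamma$ lies in a unique pencil whose other members pull back to $kp+q+D$. Its general member $C'$ is smooth, irreducible and tangent to the branch $p$ of $\Gamma$, and the base scheme is the divisor $(k+1)P+D$ on $C'$.
\end{theorem}
\begin{proof}
The section with divisor $kp+q+D$ vanishes at both $p$ and $q$, so it descends to $\Gamma$. As $H^1(S,\Ocal_S)=0$, it lifts to $S$, uniquely up to the equation of $\Gamma$. This gives the pencil. Every member other than $\Gamma$ meets a smooth branch of $\Gamma$ with multiplicity one at each base point, so it is smooth there. Bertini's theorem finishes the proof.
\end{proof}

We call a component of a stratum \textit{rationally parametrised} if it is dominated by a family of pointed curves over a rational base. When the data in Theorem \ref{thm:pencil} are defined over a field, so is the pencil, and its generic member is defined over a purely transcendental extension. Every construction below is either canonical or involves a general element of a linear space. Hence all our families have rational bases, and only dominance needs to be checked.

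\section{Minimal Quadratic Strata in Genus \texorpdfstring{$6$ and $5$}{6 and 5}}

We begin with plane quartics. Cutting out the zeroes by a cubic and the poles by a line is the technique used for abelian differentials in \cite[Section 5]{CR}.

\begin{definition}
Consider the incidence variety
$$\Xcal=\left\{(C,E,\ell,p,q_1,q_2):\begin{matrix}
C\text{ a plane quartic, }E\text{ a smooth cubic, }\ell\text{ a line transverse to }E,\\
C\cdot E=10p+\mathbf r\text{ and }C\cdot\ell=q_1+q_2+\mathbf r\text{ for some }\mathbf r\le E\cdot\ell
\end{matrix}\right\},$$
where $\mathbf r$ is effective of degree $2$, $p\notin\ell$, and $q_1,q_2\notin E$ are distinct.
\end{definition}

\begin{lemma}\label{lem:quartic}
The variety $\Xcal$ is rational. At its general point, $C$ is smooth and $2K_C\sim 10p-q_1-q_2$. The pointed curves $[C,p,q_1,q_2]$ depend on $6$ moduli.
\end{lemma}
\begin{proof}
Let $H$ be the class of a line. The pairs $(E,p)$ form a rational variety of dimension $10$. Define $o\in E$ by $10p\sim 3H+o$. The condition $10p+\mathbf r\sim 4H$ says that $E\cdot\ell=o+\mathbf r$. So we choose $\ell$ through $o$, and then $q_1,q_2\in\ell$.

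The sections of $\Ocal_E(4)$ and $\Ocal_\ell(4)$ with the prescribed divisors both vanish on $\mathbf r$, and they can be scaled to agree at $o$. They glue and lift to $\PP^2$, so $C$ varies in a pencil containing $E+\ell$. The curve $E+\ell$ is smooth at $p,q_1,q_2$ and $C$ is transverse to $E$ along $\mathbf r$, so the general $C$ is smooth. Subtracting the two intersection divisors gives the relation. Finally $\dim\Xcal=14$, and the pointed curve determines all the data up to $\mathrm{PGL}(3)$.
\end{proof}

\begin{lemma}\label{lem:P4}
The stratum $\Pcal_4$ is rationally parametrised. For its general point $[C,p,q]$, the curve $C$ is not hyperelliptic, and the line $\overline{pq}$ is not contained in the quadric through the canonical model.
\end{lemma}
\begin{proof}
Take a general point of $\Xcal$. Blow up the two residual points, possibly infinitely near, in which $\overline{pq_1}$ meets $C$, and contract this line. The resulting surface $S$ is a quadric or a resolved quadric cone. If $A$ is its hyperplane class, then $C$ maps to a curve $\Gamma\in|3A|$ with one node $P$ below $p$ and $q_1$, and $\omega_\Gamma=\Ocal_\Gamma(A)$. A general plane section $A_0$ through $q_2$ cuts a reduced divisor $q_2+D$ on $\Gamma$, and
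$$\nu^*\Gamma\sim 2(K_C+p+q_1)+q_2+D\sim 12p+q_1+D.$$
Theorem \ref{thm:pencil} gives smooth curves $C'$ of genus $4$ with $3K_{C'}\sim 13P+D$. Writing $A_0\cdot C'=D+q'$, we have $q'\ne P$ and $2K_{C'}\sim 13P-q'$.

The closure in $\Mbar_4$ of the locus of the curves $C'$ is irreducible. It contains the singular curves $\Gamma$, which have $6$ moduli because $(C,p,q_1)$ determines $q_2$. Its dimension is therefore at least $7=\dim\Pcal_4$, which proves dominance.

The lines of the quadric through $P$ project to points of $\overline{pq_1}$, and $q_2\notin\overline{pq_1}$. So $\overline{Pq_2}$ is not on the quadric, and neither is $\overline{Pq'}$ for general $C'$.
\end{proof}

The next step requires a plane model without triple points.

\begin{lemma}\label{lem:septic}
Let $[C,p,q]\in\Pcal_4$ be general. Then $|7p|$ embeds $C$ in $\PP^3$, and the projection from a general point of $\overline{pq}$ maps $C$ birationally onto a plane septic having only double points.
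\end{lemma}
\begin{proof}
It suffices that the centre lies off $C$ and on no trisecant line. This condition and very ampleness are open, and $\Pcal_4$ is irreducible, so we only need one example.

Let $A(x)$ be a general polynomial of degree $7$ with $A(0)=1$ and $A^2\equiv 1+x\pmod{x^4}$, and consider
$$C:\quad y^2=(A^2-1-x)/x^4.$$
The right side has $10$ distinct roots, as one sees by applying Bertini's theorem to the polynomials $(A(w^2-1)-w)/(w-1)^4$. So $C$ has genus $4$. The function $F=A+x^2y$ has norm $1+x$. Its divisor is therefore $6\bar p+q-7p$, where $p,\bar p$ are the points at infinity and $x(q)=-1$. Hence $2K_C\sim 6p+6\bar p\sim 13p-q$.

The functions $f_1=(F-1-x/2)/x^2$ and $f_2=xf_1+1/2$ span a base point free pencil in $|6p-\bar p|$. Thus $(x,f_1/f_2)$ maps $C$ birationally onto a curve of type $(2,5)$ in $\PP^1\times\PP^1$. That curve has arithmetic genus $4$, so the map is an embedding, and its composition with the Segre embedding is given by $|7p|$. We have $x(p)\ne x(q)$, and $f_1/f_2$ vanishes at $p$ while $f_1(q)=-1/2$. So a general point of $\overline{pq}$ is off the quadric, and every line through it meets $C$ in length at most $2$.
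\end{proof}

\begin{lemma}\label{lem:P5}
The stratum $\Pcal_5$ is rationally parametrised, and its general curve has no $\mathfrak g^1_3$.
\end{lemma}
\begin{proof}
The septic of Lemma \ref{lem:septic} has $11$ double points, counting infinitely near ones. Blow up all of them except the last one shared by the branches $p$ and $q$. We obtain a surface $S$ and a curve $\Gamma\sim 7H-2\sum_{i=1}^{10}E_i$ with a single node $P$. Since $\Gamma+2K_S\sim H$, adjunction gives
$$\nu^*\Gamma\sim 2(K_C+p+q)-7p\sim 8p+q\quad\text{and}\quad\nu^*(-2K_S)\sim p+q.$$
Theorem \ref{thm:pencil} gives smooth curves $C'$ of genus $5$ with $\Ocal_{C'}(C')\cong\Ocal_{C'}(9P)$.

The section with divisor $p+q$ descends to $\Gamma$, and it lifts to $S$ because $H^1(-2K_S-\Gamma)=H^1(-H)=0$. The resulting curve $B\in|-2K_S|$ is transverse at $P$ to both branches of $\Gamma$, hence to $C'$. Thus $B\cdot C'=P+q'$ with $q'\ne P$, and $2K_{C'}\sim 17P-q'$.

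The construction depends on $7+1+1=9=\dim\Pcal_5$ moduli, so for dominance it suffices to reverse it. We have $H|_{C'}\sim 8P-q'$. If this class were special, say $K_{C'}-x$, then $2x\sim P+q'$. The curve $C'$ would be hyperelliptic and $|K_{C'}-x|$ would have a base point, which is absurd. Hence $[C',P,q']$ determines the plane model, its resolution $S$, and the pencil. It also determines $\Gamma$, as the only member singular at $P$.

Finally, if the general $C'$ had a $\mathfrak g^1_3$, then $\Gamma$ would carry a torsion free sheaf of rank $1$ and degree $3$ with two sections. Then either $C$ would be hyperelliptic or $p+q$ would lie in a divisor of a $\mathfrak g^1_3$. Both are excluded by Lemma \ref{lem:P4}.
\end{proof}

Theorem \ref{thm:poles} is now proven, and we pass to the minimal strata.

\begin{lemma}
The strata $\Qcal_6$ and $\Qcal_5$ are rationally parametrised.
\end{lemma}
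\begin{proof}
Let $g\in\{5,6\}$, let $[C,p,q]\in\Pcal_{g-1}$ be general and canonically embedded, and let $\ell=\overline{pq}$. We first find a del Pezzo surface $S_0\supset\ell$, with at most du Val singularities, on which $C$ is a quadric section.

\vspace{0.5em}
\textbf{(a)} \textit{Case of $g=6$.} By Lemma \ref{lem:P5}, the curve $C$ is a complete intersection of three quadrics. Those containing $\ell$ form a pencil, with base locus $S_0$. This surface is smooth along $C$, hence normal. By \cite{HW}, it either has du Val singularities or is a cone over an elliptic curve. In the second case, $p$ and $q$ are exchanged by a bielliptic involution $\iota$. Applying $\iota$ to $2K_C\sim 17p-q$ gives $18(p-\iota p)\sim 0$, which leaves finitely many $p$. Bielliptic curves of genus $5$ have $8<\dim\Pcal_5$ moduli, so this case does not occur.

\vspace{0.5em}
\textbf{(b)} \textit{Case of $g=5$.} Let $Q$ be the quadric through $C$. As $\ell\not\subset Q$, there is a cubic $F$ containing $\ell$ with $C=\{F=Q=0\}$. Let $S_0=\{F+lQ=0\}$ for a general linear form $l$ vanishing on $\ell$. It is smooth along $C$, and off $C\cup\ell$ by Bertini's theorem. A singularity at a given point of $\ell\setminus C$ imposes two conditions on $l$, so $S_0$ is smooth.

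\vspace{0.5em}
In both cases, resolve $S_0$ minimally and contract the $(-1)$-curve $\ell$. On the resulting surface $S$, the image $\Gamma\in|-2K_S|$ of $C$ has one node $P$, and
$$\nu^*\Gamma\sim 2(K_C+p+q)\sim(4g-5)p+q.$$
Theorem \ref{thm:pencil} gives smooth curves $C'$ of genus $g$ with $2K_{C'}\sim(4g-4)P$. If $(2g-2)P$ were canonical, it would be cut out by some $A\in|-K_S|$, and $2A$ would belong to the pencil. This is impossible, since $\Gamma$ is the only member singular at $P$. Hence $[C',P]\in\Qcal_g$.

The curves $\Gamma$ have $\dim\Pcal_{g-1}=2g-3$ moduli. As in Lemma \ref{lem:P4}, the curves $C'$ have at least $2g-2$ moduli, so they dominate $\Qcal_g$.
\end{proof}

\section{Minimal Quadratic Strata in Genus \texorpdfstring{$4$ and $3$}{4 and 3}}

Here the zero is cut out by a single curve of genus at most $1$; compare \cite{CM}.

\begin{lemma}
Both components of $\Qcal_4$, as well as $\Qcal_3$, are rationally parametrised.
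\end{lemma}
\begin{proof}
Elliptic curves $(E,p)$ with a class $\tau\in\mathrm{Pic}^0(E)[3]$ occur in two families over rational bases, according to whether $\tau=0$. Embed $E$ in $\PP^3$ by $|4p+\tau|$ and choose a general quadric $S\supset E$. The curves $C\in|\Ocal_S(3)|$ with $C\cdot E=12p$ form an open subset of a $\PP^4$. The only base point is $p$, where the sum of $E$ and a general plane section is smooth. So the general $C$ is smooth, with $2K_C\sim 12p$. The pair $(C,p)$ determines $S$, $E$ and $\tau$, and $6p\not\sim K_C$ because $E$ is not a double conic. We obtain two disjoint families with $1+1+4=6$ moduli each, so they dominate the two components.

In genus $3$, fix a smooth conic $Q$ with tangent line $l$ at $p$. For a general conic $Q'$, the quartic $l^4+QQ'=0$ is smooth and meets $Q$ in $8p$. As before, $(C,p)$ determines $Q$ and lies in $\Qcal_3$. The stabiliser of $(Q,p)$ has dimension $2$, so there are $6-2=4$ moduli.
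\end{proof}

\section{Minimal Quadratic Strata in Genus at Least \texorpdfstring{$8$}{8}}

From now on $g\ge 8$. We set $N=2g-1$ and $\ee(\alpha)=e^{2\pi i\alpha}$, and $\{\alpha\}$ denotes the fractional part.

\subsection{Two effective divisors}

\begin{lemma}\label{lem:general}
A general point $[C,p]\in\Qcal_g$ has no automorphisms, and $p$ is not a Weierstrass point. Moreover, $[C]$ lies outside some effective $\QQ$-divisor on $\Mbar_g$ of class $\frac{22}{3}\lambda-\delta$ if $g=8$, and of class $\frac{36}{5}\lambda-\delta$ if $g\ge 9$.
\end{lemma}
\begin{proof}
By \cite[Theorem 2.2 and Corollary 3.5]{Bud24}, the pair $(C,p)$ carries no linear series with negative adjusted Brill--Noether number, and the loci $W^r_d(C)$ have the expected dimension. In particular, $p$ is not a Weierstrass point.

We also use the degeneration from that paper. Start with a general $[C_3,p_3]\in\Qcal_3$ and attach a chain of elliptic curves $(E_i,p_{i-1},p_i)$, $4\le i\le g$, with $p_i-p_{i-1}$ of order exactly $4i-4$. This pointed curve is in the closure of $\Qcal_g$ by \cite[Theorem 1.5]{BCGGM}, where the residue condition is void because the differential on $C_3$ is not a square. It has no automorphisms, so neither does $(C,p)$.

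By \cite{EH87}, the Brill--Noether divisors for $g=8$ and for odd $g$ have slope $6+12/(g+1)$. For $g=2k-2$, the Petri divisor for pencils of degree $k$ has slope $6+(7k-6)/(k^2-k)$. In both classes, $\delta_0$ has the smallest boundary coefficient. Since we may add boundary divisors and multiples of the semiample class $\lambda$, it remains to show that $W^1_k(C)$ is reduced when $g=2k-2$. This scheme is finite, of degree the Catalan number $\frac1k\binom{g}{k-1}$.

The tangent line to $C_3$ at $p_3$ meets $C_3$ in two further distinct points. So, up to base points at $p_3$, there are three pencils on $(C_3,p_3)$ with adjusted Brill--Noether number $0$, and their vanishing orders differ by $2$, $2$ and $4$. Such a pencil extends across each $E_i$ as a refined limit series, with the difference changing by $\pm1$ and staying positive, and the sign determines the extension. The torsion plays no role, because the differences on $E_i$ are at most $i+1<4i-4$. Requiring the final difference to be $1$ gives a Catalan number of isolated refined limit $\mathfrak g^1_k$'s. By the smoothing theorem \cite[Theorem 3.4]{EH86}, they deform to distinct pencils on every nearby smooth curve.
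\end{proof}

\subsection{The graph of a divisor}

Let $Y$ be a smooth projective variety mapping birationally onto the closure of $\Qcal_g$ in the coarse space of $\Mbar_{g,1}$. We pull back $\lambda,\psi,\kappa_1,\delta$ to $Y$ as $\QQ$-classes. Over a dense open subset of $Y$ there is a family of pointed curves, on which we fix a quadratic differential $\eta$ with divisor $(4g-4)p$.

Let $D\subset Y$ be a prime divisor, with equation $t$ near a general point. The monodromy around $D$ induces an automorphism $\sigma$ of the stable limit, and the stable family exists after adjoining $t^{1/\ord\sigma}$. Let $G$ be the dual graph, let $C_v$ be the normalised components, and let $v_0$ be the vertex carrying $p$. The \textit{special points} of $C_v$ are the preimages of the nodes and of $p$. Put $N_v=2g(C_v)-2+\#\{\text{special points}\}>0$.

An edge $e$ has \textit{length} $\ell_e$ if its node has equation $xy=t^{\ell_e}$, and we put $\delta_D=\sum\ell_e$. Let $r_v$ be the least positive integer such that $\sigma^{r_v}$ is the identity on $C_v$. For an edge joining $v$ and $w$, invariance of the local equation gives
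\begin{equation}\label{eq:length}
\lcm(r_v,r_w)\cdot\ell_e\in\ZZ_{>0}.
\end{equation}

Define $\varphi(v)\in\QQ$ by requiring that $t^{-2\varphi(v)}\eta$ restricts to a nonzero differential $\eta_v$ on $C_v$. The \textit{height} is $z(v)=\varphi(v_0)-\varphi(v)$, extended linearly over the edges. Its values at vertices are the \textit{levels}. To a level we attach the number $\xi=\{-2\varphi\}$. On the differentials $\eta_v$ of that level, $\sigma$ acts by $\ee(\pm\xi)$, so $r_v\xi\in\ZZ$. For two levels $x_1,x_2$ we have
\begin{equation}\label{eq:xi}
2(x_2-x_1)\equiv\xi_2-\xi_1\pmod\ZZ.
\end{equation}

An edge is \textit{horizontal} if $z$ is constant on it, and \textit{vertical} otherwise. If $z$ has slope $s\ge0$ on an edge, then $\eta_v$ has order $2s-2$ at the upper end and $-2s-2$ at the lower end, so $s\in\frac12\ZZ$. Taking degrees, $N_v$ is the sum of the slopes of the downward edges at $v$ minus that of the upward edges, plus $N$ if $v=v_0$. Hence every $v\ne v_0$ has a downward edge, $z\ge 0$, and the sets $\{z<x\}$ are connected.

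Let $H=\max z$ and let $x\in(0,H)$ not be a level. The edges crossing height $x$ form the \textit{cut} at $x$. If their slopes are $s_1,\dots,s_m$ and the part below has genus $g'$, then
\begin{equation}\label{eq:cut}
S(x):=\sum_{i=1}^m s_i=\sum_{z(v)>x}N_v,\qquad\sum_{i=1}^m(s_i+1)+2g'=2g,\qquad m+2g'\ge2.
\end{equation}
Let $\Sigma$ be a nearby smooth fibre, and let $L$ be the $\pm1$ local system on $\Sigma$ defined by $\sqrt\eta$. Parts of $G$ correspond to subsurfaces, such as $\Sigma_{\le x}$. We call a part \textit{square} if $L$ is trivial on it; all its edges then have integer slopes. Let $h(x)$ be the number of square components of $\{z>x\}$, and put
$$T_D=\int_0^HS(x)\,dx=\sum_vN_vz(v),\qquad I_D=\int_0^Hh(x)\,dx.$$

The divisor of $\eta$ shows that $\omega(p)\sim Np+N\psi-\sum z(v)C_v$ on a semistable model, where the term $N\psi$ is found by restricting to $p$. Intersecting with $\omega(p)$ gives
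\begin{equation}\label{eq:kappa}
\kappa_1\sim N^2\psi-\sum_DT_DD.
\end{equation}
Since $\kappa_1$ is ample on $\Mbar_{g,1}$ by \cite{Cor}, \textit{the class $\psi$ is big on $Y$}.

The determinant of $H^0(\omega)\to H^0(\omega|_{gp})$ is a section of $\binom{g+1}{2}\psi-\lambda$, nonzero by Lemma \ref{lem:general}. Let $w_D\ge0$ be its order along $D$. Put $\beta=11/7$ for $g=8$ and $\beta=3/2$ for $g\ge9$. Using \eqref{eq:kappa}, Lemma \ref{lem:general} and Mumford's relation $12\lambda=\kappa_1-\psi+\delta$, we get
\begin{equation}\label{eq:classes}
(2g^2+10g)\psi\sim\sum_D(12w_D+\delta_D-T_D)D,\qquad\beta(N^2-1)\psi\sim B+\sum_D(\delta_D+\beta T_D)D
\end{equation}
with $B$ effective.

\subsection{The canonical class}

The periods $\pi_1,\dots,\pi_N$ of $\sqrt\eta$ over an integral basis of $V=H_1(\Sigma,p;L)$ are local coordinates on the cone over the stratum \cite{BCGGM}. So
$$\Omega=\sum_j(-1)^j\pi_j\,d\pi_1\wedge\dots\wedge\widehat{d\pi_j}\wedge\dots\wedge d\pi_N$$
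is a nonzero top form on an open subset of $Y$, defined up to sign. Periods have moderate growth, so $\Omega^2$ is a rational bicanonical form. The leading coefficient of $\eta$ at $p$ is a rational section of $2N\psi$, of order $2\varphi(v_0)$ along $D$. Therefore
\begin{equation}\label{eq:K}
K_Y\sim N^2\psi+\sum_Dk_DD,\qquad k_D=\ord_D\Omega-N\varphi(v_0).
\end{equation}

Let $V_x\subset V$ be the image of $H_1(\Sigma_{\le x},p;L)$. The kernel of this map is $H_2(\Sigma,\Sigma_{\le x};L)$, of dimension $h(x)$, so $\dim V_x=N-S(x)-h(x)$. The monodromy around $D$ is quasi-unipotent, defined over $\QQ$, and preserves the filtration. Let $\mathrm{gr}_x$ be the graded piece at a level $x$, and let $\varphi$ be the value on that level. We say that an eigenvalue $\ee(\alpha)$ on $\mathrm{gr}_x$ has \textit{age} $\{\alpha-\varphi\}$. Let $\theta$ be the sum of all $N$ ages.

The next lemma is a valuative form of the canonical class formula of \cite{CMS}, with the ages included.

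\begin{lemma}\label{lem:K}
We have $k_D+1\ge\theta-T_D-I_D$.
\end{lemma}
\begin{proof}
Choose a basis of $V\otimes\CC$ made of generalised eigenvectors and adapted to the filtration. Let the $j$-th vector have level $x_j$ and eigenvalue $\ee(\alpha_j)$, and put $\varphi_j=\varphi(v_0)-x_j$. On $\Sigma_{\le x_j}$, the form $t^{-\varphi_j}\sqrt\eta$ stays bounded as a section of the dualising sheaf, so the $j$-th period is $O(|t^{\varphi_j}\log t|)$. By its monodromy, this period is $t^{\varphi_j+\{\alpha_j-\varphi_j\}}$ times a polynomial in $\log t$ with holomorphic coefficients. Thus $\ord_D\Omega+1\ge\sum\varphi_j+\theta$. Finally, $\sum x_j=\int(N-\dim V_x)\,dx=T_D+I_D$.
\end{proof}

\begin{lemma}\label{lem:ages}
Any collection $U$ of eigenvalues on $\mathrm{gr}_x$ which is stable under conjugation has total age at least $\xi|U|/2$. Each level has total age at least $\xi$. If $\theta<1$, then every $\xi$ belongs to $\{0,\frac13,\frac12,\frac23\}$.
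\end{lemma}
\begin{proof}
The first claim follows from $\{\alpha-\varphi\}+\{-\alpha-\varphi\}\equiv\xi$.

Next, $\ee(\varphi)$ is an eigenvalue on $\mathrm{gr}_x$. Otherwise, all periods over $V_x$ would be $o(|t|^\varphi)$. Take a vertex $v$ of level $x$ and a component of the double cover of $C_v$ defined by $\sqrt{\eta_v}$. A path on it between points over downward nodes or over $p$ can be completed, through the lower levels, to a class in $V_x$. Closed paths give such classes too. Hence $\sqrt{\eta_v}=dF$ for a function $F$ vanishing at all those points, which include all zeroes of $dF$. Then $F$ is branched only over $0$ and $\infty$, so it has a single zero and a single pole. This contradicts the stability of $C_v$. The second claim follows, because $\ee(-\varphi)$ has age $\xi$.

If $\xi$ is not in the list, then $\ee(\varphi)$ has at least four Galois conjugates. Replacing $\eta$ by $t\eta$ if necessary, we may assume that its order $n$ is odd or divisible by $4$. If $4\mid n$, there are two pairs of opposite conjugates, each of age at least $\frac12$. If $n$ is odd, the pair $\ee(\frac1n),\ee(\frac{n+1}{2n})$ and its complex conjugate each have age at least $\frac{n-1}{2n}$, and a pair not containing $\ee(\varphi)$ has $\frac2n$ more. In both cases $\theta\ge1$.
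\end{proof}

\subsection{The vanishing of the Weierstrass divisor}

We twist by vertical divisors, in the spirit of the twisted Porteous formula of \cite{CCM}.

\begin{lemma}\label{lem:W}
Let $y\ge0$ be a piecewise linear function on $G$, with integer slopes and rational break points, such that $y(v_0)=0$. Let $h_y(u)$ be the number of square components of $\{z-y>u\}$. Then
$$w_D\ge\max y+\frac12\int_Gy'(z'-y')+\int_0^\infty h_y(u)\,du.$$
\end{lemma}
\begin{proof}
Restrict to a general disc transverse to $D$. Both sides scale in the same way under base change. So we may assume that we have a regular semistable model whose components are the integral points of $G$, that these include the break points, and that $y$ and $z$ take integer values on them. We may also assume $\varphi(v_0)=0$.

Put $Z=\sum y(v)C_v$ and $\mathcal F=\Ocal(gp-Z)$. We have $w_D=\length H^1(\Ocal(gp))$, and $H^0(\mathcal F)$ is generated by $t^{\max y}$. Also $Z^2=-\int y'^2$ and $Z\cdot\omega=\sum N_vy(v)=\int y'z'$. The sequence $0\to\mathcal F\to\Ocal(gp)\to\Ocal_Z\to0$ now gives
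$$w_D=\max y+\frac12\int_Gy'(z'-y')+\length H^1(\mathcal F).$$
Let $\mathcal F'=\omega\otimes\mathcal F^{-1}$, which has no sections on the general fibre. By duality, the last term is the length of the torsion of $H^1(\mathcal F')$, that is, of $H^0(\mathcal F'[t^{-1}]/\mathcal F')$.

Let $u\ge0$ be an integer and let $A$ be a square component of $\{z-y>u\}$. Near the curves of $A$, the form $t^u\sqrt\eta$ is a single-valued meromorphic section of $\mathcal F'$. It has a pole of order $z(v)-y(v)-u$ along each $C_v$ with $v\in A$, and no other poles. Its polar part is thus a global section of $\mathcal F'[t^{-1}]/\mathcal F'$. Comparing pole orders shows that the sections with a given $u$ are linearly independent over $\CC$ modulo the module generated by those with larger $u$. So the length is at least $\sum_uh_y(u)=\int h_y$.
\end{proof}

\subsection{The estimate for a cut}

For $a+b=1$, define
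$$\epsilon=N^2-a(2g^2+10g)-b\beta(N^2-1),\qquad c=1-\frac a2-b\beta.$$
By \eqref{eq:classes} and \eqref{eq:K}, we have
\begin{equation}\label{eq:decomp}
K_Y\sim\epsilon\psi+bB+\sum_D(A_D-1)D,\qquad A_D=k_D+1+\delta_D+12aw_D-(a-b\beta)T_D.
\end{equation}
So it suffices to achieve $A_D\ge1$ for all $D$, with $\epsilon>0$ and $b>0$.

Let $Q$ be the convex function which agrees with $x^2$ on $\ZZ$ and is linear in between. For a cut as in \eqref{eq:cut}, with $h$ square components above it, and for $\rho\in[0,1]$, put
$$f(\rho)=12a\rho+\bigl(12a(1-\rho)-1\bigr)h+\sum_{i=1}^m\left[\frac1{s_i}+6a\left(\rho s_i-\frac{Q(\rho s_i)}{s_i}\right)-\left(c+\frac{3a}2\right)s_i\right].$$

\begin{lemma}\label{lem:cut}
There is a rational $a\in(\frac12,1)$ with $\epsilon>0$ such that the following holds for every cut, where $s=\max s_i$.
\begin{enumerate}[label=\textbf{(\roman*)}]
\item If $h\ge1$, then $f(\frac12)>2$. If moreover $m\le2$ and all slopes are $1$, then $f(\frac12)>4$.
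\item If $h=0$, then $f(\rho)>2/s$ for some rational $\rho$, with two exceptions in genus $8$:
\begin{itemize}
\item[\textup{(E1)}] the slopes are $13$ and $1$, and we get $f(\rho)>3/(2s)$;
\item[\textup{(E2)}] there are four slopes $\frac12$, four or five slopes $1$, and no others, and we get $f(\rho)>1$.
\end{itemize}
For a single edge of slope $2g-3$, we get $f(\rho)>4/s$.
\end{enumerate}
\end{lemma}
\begin{proof}
For fixed $g$ these are finitely many strict inequalities, and $\epsilon$ increases with $a$. So it suffices to prove them when $\epsilon=0$, which means
$$6a=(2g-2)c+\frac1{2g}.$$
Put $d=\frac32a-1$ and $d'=1-\frac98a$. For $g=8$ we have
$$a=\tfrac{127}{144},\qquad c=\tfrac{251}{672},\qquad c-d=\tfrac{17}{336},\qquad d'=\tfrac1{128}.$$
For $g\ge9$ we have
$$c=a-\tfrac12=\tfrac{6g-1}{4g(g-4)},\qquad c-d=\tfrac b2,\qquad\tfrac15<b<\tfrac12.$$
In all cases $d'>0$, $c<\frac a2$ and $c_0:=\min(c,c-d)>0$. By \eqref{eq:cut},
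\begin{equation}\label{eq:half}
f(\tfrac12)=\frac1{2g}+2c(g'-1)+\sum_{i=1}^m(c+e_i)+(6a-1)h,
\end{equation}
where $e_i$ equals $-d/s_i$, $1/s_i$ or $d'/s_i$ according to whether $s_i$ is odd, even or not an integer. Note that $c+e_i\ge c_0$.

If $h\ge1$, this gives $f(\frac12)>6a-1-2\max(d,0)>2$. If all slopes are $1$ and $m\le2$, then $f(\frac12)\ge12a-1-m(c+d)>10a-1>4$. This proves \textbf{(i)}.

Let $h=0$. Let $k_0,k_1,k_3$ count the slopes congruent to $0,\frac12,\frac32$ modulo $2$. By \eqref{eq:cut}, the number $k=2k_0+k_1-k_3$ is divisible by $4$. If $s=\frac12$, then $m\ge4$ and $f(0)>m\ge2/s$. So assume $s\ge1$. The function $f$ is linear with derivative $3a(4-k)$ on $[\frac12,\frac12+\frac1{4s}]$, and on $[\frac12,\frac12+\frac1{2s}]$ when all slopes are odd.

\vspace{0.5em}
\textbf{(a)} \textit{Case of odd slopes only.} Let $s_1=s$ and $\rho=\frac12+\frac1{2s}$. Then
$$sf(\rho)=6a-d-s\left(c-\frac1{2g}-R\right),\qquad R=2cg'+\sum_{i\ge2}\left(c-\frac d{s_i}\right).$$
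Since $cs<6a$, this exceeds $4a-d>2$ whenever $R\ge\frac23c$. That covers the cuts with $g'\ge1$ or with a second slope at least $3$. For a single edge of slope $2g-3$ we have $R=2c$, and $sf(\rho)>6a-d+sc>4$.

There remain the cuts $(s,1^j)$ with $s=2g-1-2j$ and $R=j(c-d)$. For $j=1$ we get $sf(\rho)=(2g-2)(c-d)+1-\frac1g$. This exceeds $2$ for $g\ge9$ and equals $\frac{19}{12}$ for $g=8$, which is (E1). For $g=8$ and $j=2$ we get $sf(\rho)>2.6$. As $j$ grows, $sf(\rho)$ increases while the bracket is positive, and afterwards it is at least $6a-d>2$.

\vspace{0.5em}
\textbf{(b)} \textit{Case of $k\le0$, with some slope not odd.} Here $k_3\ge1$, so at least two slopes are not integers, and \eqref{eq:half} gives $sf(\frac12)>2d'$. Hence $sf(\frac12+\frac1{4s})>2d'+3a>2$.

\vspace{0.5em}
\textbf{(c)} \textit{Case of $k\ge4$.} We take $\rho=\frac12$. If $k_0\ge2$, then \eqref{eq:half} gives $sf>2$. If $k_0=1$, select the even slope and two slopes congruent to $\frac12$. If $k_0=0$, select four slopes congruent to $\frac12$. Let $n$ be $g'$ plus the number of unselected edges. Then $(n+4)(s+1)\ge2g$, and together with $n(s-1)\ge0$ this gives $(n+2)s\ge g-2$. By \eqref{eq:half}, we have $sf\ge\Psi$ if $k_0=0$ and $sf\ge1+\Psi/2$ if $k_0=1$, where
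$$\Psi=\frac s{2g}+4d'+2(c-c_0)s+c_0(g-2).$$
If $d\le0$, then $g\ge 9$, $4d'\ge1$ and $c(g-2)>\frac32$, so $\Psi>2$. If $d>0$ and $s\ge\frac52$, then
$$\Psi\ge\frac5{4g}+3a-1+(c-d)(g-2),$$
which exceeds $2.1$ for $g=8$ and $2+\frac b2$ for $g\ge9$.

Finally, let $d>0$ and $s\le2$. The selected edges have $\sum(s_i+1)=6$. Every other edge has $c+e_i\ge\frac12(c-d)(s_i+1)$, as one checks for the four possible slopes. Thus $f\ge\Phi$ if $k_0=0$ and $sf\ge1+\Phi$ if $k_0=1$, where
$$\Phi=\frac1{2g}+2c+8d'+(g-3)(c-d).$$
For $g\ge9$ we have $\Phi>10b>2$. For $g=8$ we have $\Phi=\frac98$, which settles $k_0=1$. If $k_0=0$, each unselected nonintegral slope improves the bound by at least $c-\frac54(c-d)>0.3$, and each unit of $g'$ improves it by $c+d>0.6$. For $s=\frac32$ there are at least two such slopes, so $f>\frac43$. For $s=1$ we get $f>2$ unless $k_1=4$ and $g'\le1$, which is (E2).
\end{proof}

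Fix $a$ as in Lemma \ref{lem:cut}. For each cut of $G$, let $\rho(x)$ be the value provided there, and write $f_x=f(\rho(x))>0$. Put $y(v)=\int_0^{z(v)}\rho$, and extend $y$ over each edge using the floor and the ceiling of its mean slope. By convexity of $Q$, we have $\int_ey'^2\le\int_eQ(\rho s)$ on an edge $e$ of slope $s$.

At the vertices, $z-y$ is the nondecreasing function $\int_0^z(1-\rho)$ of the height, and $z-y$ is monotone on the edges of integer slope. So each square component of $\{z>x\}$ gives a square component of the corresponding set $\{z-y>u\}$, and $\int h_y\ge\int(1-\rho)h$. Lemmas \ref{lem:K} and \ref{lem:W} now yield
\begin{equation}\label{eq:main}
A_D\ge\Theta+\int_0^Hf_x\,dx,\qquad\Theta:=\theta+\sum_{e\text{ horizontal}}\ell_e.
\end{equation}

\subsection{Automorphisms of small age}

In this subsection we assume $h\equiv0$. Let $O$ be a $\sigma$-orbit of vertices, let $r$ be the common value of $r_v$ on it, and let $N_O=\sum_{v\in O}N_v$. The group $\ZZ/r$ acts on $C_O=\bigsqcup_{v\in O}C_v$, freely outside a finite set. Suppose that the quotient has genus $\bar g$, that there are $\bar n$ orbits of special points, and that the other branch points have orders $n_j$. Put $M=2\bar g-2+\bar n\ge-1$, so that
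\begin{equation}\label{eq:RH}
N_O/r=M+\sum_j(1-1/n_j)>0.
\end{equation}

Let $C_O^\circ$ be the complement of the special points. On it, $\ee(-\varphi)$ times the monodromy is induced by the action of $\ZZ/r$ on $L\otimes\CC$ which fixes $\sqrt{\eta_v}$. An invariant cell decomposition gives the equality of virtual representations
$$U_O:=-\chi(C_O^\circ,L)=M\Reg+\sum_j(\Reg-\Ind\chi_j),$$
where $\chi_j$ is a character of the stabiliser of order $n_j$. The age is additive. We have $\age(\Reg)=\frac{r-1}2$ and $\age(\Ind\chi_j)\le1-\frac1{n_j}+\frac12(\frac r{n_j}-1)$. With \eqref{eq:RH}, this gives
\begin{equation}\label{eq:age}
\age(U_O)\ge\frac M2+N_O\left(\frac12-\frac1r\right).
\end{equation}

Since $h\equiv0$, we have $V_x=H_1(\Sigma_{\le x},p;L)$, and this pair has no homology in other degrees. By additivity of Euler characteristics, the normalised eigenvalues on $\mathrm{gr}_x$ are those of the $U_O$ on that level, together with the contributions of the annuli around the nodes.

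The groups $H_0$ and $H_1$ of an orbit of annuli cancel, unless the edges are \textit{flipped}, meaning that a power of $\sigma$ exchanges their two ends. Flipped edges are horizontal and join vertices of a single orbit $O$, for which $r$ is even. The flip acts with opposite signs on $H_0$ and $H_1$, so an orbit of flipped edges lowers the age by at most $\frac12$. If it consists of $k$ edges, then $\sigma^k$ multiplies the smoothing parameter by a root of unity of order $r/2k$, so its total length is at least $2/r$.

Let $n_O$ be the number of flipped orbits at $O$, so $n_O\le\bar n-1\le M+1$, and put
$$\Theta_O=\age(U_O)+n_O\left(\frac2r-\frac12\right).$$
Then $\Theta\ge\sum_O\Theta_O$. The bound \eqref{eq:age} holds for $\Theta_O$ when $r\le4$ or $n_O=0$, and in all cases
\begin{equation}\label{eq:crude}
\Theta_O\ge N_O\left(\frac12-\frac1r\right)-\frac12.
\end{equation}

\begin{lemma}\label{lem:orders}
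Assume that $h\equiv0$, $H>0$ and $\Theta<1$.
\begin{enumerate}[label=\textbf{(\roman*)}]
\item Every orbit has $r\in\{1,2,3,4,6\}$, and $\Theta_O$ is at least $0,0,\frac13,\frac12,\frac23$ respectively.
\item If $\Theta<\frac23$ and $3\mid r_u$, then $u$ is the only vertex with $r_u\ge3$. Its level has $\xi=\frac13$ and all others have $\xi=0$. Either $u=v_0$ and $u$ has a single edge, of slope $2g-3$, or $u$ has exactly two edges, a downward one of slope $s\ge\frac52$ and an upward one of slope $s-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For \textbf{(i)}, we prove the stated bounds, and that $\Theta_O\ge1$ for all other $r$.

\vspace{0.5em}
\textbf{(a)} \textit{Case of $M\ge0$.} For $r=1$ we have $\Theta_O=0$. By \eqref{eq:RH}, $N_O/r\ge\frac12$, and $N_O/r\ge\frac23$ for odd $r$. If $r\le4$ or $n_O=0$, then \eqref{eq:age} gives $\Theta_O\ge\frac{r-2}4$, and $\Theta_O\ge\frac{r-2}3$ for odd $r$. Otherwise $r\ge6$ is even and $\Theta_O\ge\frac{r-2}4+\frac2r-\frac12$. This is $\frac56$ for $r=6$ and exceeds $1$ for $r\ge8$.

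\vspace{0.5em}
\textbf{(b)} \textit{Case of $M=-1$.} All special points of a vertex $v\in O$ are downward nodes of the same slope. Since $h\equiv0$, the differential $\eta_v$ is not a square, so $U_O=H_1(C_O^\circ,L)$ is a true representation of dimension $N_O$.

If $C_v$ is rational with $n$ nodes, the slope is $1-\frac2n$, so $n=4$ and $N_v=2$. Genus $1$ is impossible, because $\eta_v$ would have no zeroes or poles and would be a square. Genus $2$ with a single node is impossible, because a quadratic differential with a single zero in genus $2$ is a square \cite{MS}. So $N_v\ge4$ unless $C_v$ is rational.

If $|O|\ge2$, the eigenvalues are invariant under multiplication by $\ee(1/|O|)$, and $\Theta_O\ge N_v(|O|-1)/2\ge1$. Let $O=\{v\}$. The quotient is $\PP^1$ with one special point, so $r=\lcm(n_j)$. The stabiliser of order $n_j$ acts on $\eta_v$ by the square of a faithful character, so $n_j$ divides twice the denominator of $\xi$. By Lemma \ref{lem:ages}, $r$ divides $4$ or $6$, and $\Theta_O\ge\xi N_v/2$. If $r=4$, then $\xi=\frac12$ and $\Theta_O\ge\frac12$. If $3\mid r$, then $\xi\ge\frac13$ and there is no orbit of four nodes, so $N_v\ge4$ and $\Theta_O\ge\frac23$.

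\vspace{0.5em}
For \textbf{(ii)}, the bounds above leave only one orbit with $r\ge3$, and for it $r=3$, $M=0$, and there is exactly one nonspecial branch point. So the orbit is $\{u\}$, and $C_u$ is a cyclic triple cover of $\PP^1$ with two orbits of special points. If one of them were free, the other ends of its three edges would give a second orbit with $3\mid r$. Hence $C_u$ is elliptic, with two fixed special points $P,P'$.

The divisor of $\eta_u$ is $k(P-P')$, say with $k\ge0$. Here $3\mid k$ because $P-P'$ has order $3$, and $k\ne0$ because $h\equiv0$. This gives the slopes. Finally, $\eta_u$ does not vanish at the third fixed point, so $\xi\in\{\frac13,\frac23\}$ on the level of $u$. The claim about $\xi$ follows from Lemma \ref{lem:ages}.
\end{proof}

\subsection{The proof of general type}

By \eqref{eq:decomp} and the bigness of $\psi$, the next lemma shows that $K_Y$ is big. This completes the proof of Theorem \ref{thm:main}.

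\begin{lemma}
We have $A_D\ge1$ for every prime divisor $D\subset Y$.
\end{lemma}
\begin{proof}
Suppose that $A_D<1$. By \eqref{eq:main} we have $\Theta<1$. We reach a contradiction in each of the cases below.

\vspace{0.5em}
\textbf{(a)} \textit{Case of $H=0$.} There is a single vertex, and $A_D\ge\theta+\delta_D+12aw_D$. By \eqref{eq:crude}, $\sigma$ has order at most $2$. If the curve is singular, then $\delta_D\ge1$. Indeed, two exchanged loops each have length at least $\frac12$, while $\sigma$ acts trivially on the smoothing parameter of a fixed loop.

Let the curve be smooth. If $\sigma=1$, the family extends across $D$, so $k_D\ge0$ and $A_D\ge1$. If $\sigma$ is an involution, \eqref{eq:age} gives $\bar g\le1$. Then $h^0(4p)\ge2$, so $p$ is a Weierstrass point. Hence $w_D\ge\frac12$ and $A_D\ge6a>1$.

\vspace{0.5em}
\textbf{(b)} \textit{Case of $h\not\equiv0$.} Passing to the top of a square component, we find consecutive levels $x_1<x_2$ and a square component $A$ of $\{z>x_1\}$ with all its vertices at level $x_2$. By Lemma \ref{lem:cut}, we have $1>2(x_2-x_1)+\theta$, and $\theta\ge\xi_1+\xi_2$. Then \eqref{eq:xi} forces $2(x_2-x_1)=\xi_2-\xi_1$ and $2\xi_2<1$. So $\xi_1=0$, $\xi_2=\frac13$, $x_2-x_1=\frac16$ and $\theta<\frac23$.

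By Lemma \ref{lem:ages}, $\dim\mathrm{gr}_{x_2}\le3$. This space surjects onto $H_1(\Sigma_A,\partial\Sigma_A;L)$, whose dimension is $1$ plus the total slope of the edges leaving $A$. These slopes are integers, and their sum has the parity of their number. So $A$ is attached by at most two edges, all of slope $1$.

If these edges form the whole cut, then $f_x>4$ on $(x_1,x_2)$ and $A_D>\frac23+\frac13$. Otherwise, lower $y$ by $\frac1{12}$ at the vertices of $A$. This keeps $\max y$, and $y'(z'-y')$ still vanishes on the edges leaving $A$. The lower bound for $\int h_y$ increases by $\frac1{12}$, so \eqref{eq:main} improves by $a$. Thus $A_D>\frac13+\frac13+a>1$.

\vspace{0.5em}
From now on $h\equiv0$ and $H>0$, so Lemma \ref{lem:orders} applies. Let $e$ be an edge of maximal slope $s$ in $G$.

\vspace{0.5em}
\textbf{(c)} \textit{Case of no cut \textup{(E1)}, and either $s\ge2$ or no cut \textup{(E2)}.} Here $f_x>2/s$ for all $x$, so the heights covered by $e$ give $A_D>2\ell_e+\Theta$. Let $r$ be the least common multiple in \eqref{eq:length}. For $r=1,2,3,4,12$, Lemma \ref{lem:orders} gives $\frac2r+\Theta\ge1$. So $r=6$, $\ell_e=\frac16$ and $\frac13\le\Theta<\frac23$, and one end of $e$ is the vertex $u$ of Lemma \ref{lem:orders}.

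If $u=v_0$, then $f_x>4/s$ along $e$, and $A_D>\frac23+\frac13$. Otherwise $e$ is the downward edge of $u$. By \eqref{eq:xi}, $s$ is an integer, and $s\equiv1\pmod3$, so $s\ge4$. Let $s_2\ge s-2\ge s/2$ be the maximal slope among the other edges. At the heights not covered by $e$ we have $f_x>2/s_2$, and we claim that these heights have measure at least $s_2/6$.

If $s_2=s-2$, the upward edge of $u$ provides them. If not, an edge of slope $s_2$ does not meet $u$, so it has length at least $\frac12$ and covers heights of measure at least $s_2/2$. The edge $e$ covers only $s/6\le s_2/3$. This proves the claim, and $A_D>\frac13+\frac13+\frac13$.

\vspace{0.5em}
\textbf{(d)} \textit{Case of $g=8$, with a cut \textup{(E1)}.} This cut has $S=N-1$. So $C_{v_0}$ is rational with edges of slopes $13$ and $1$, and $r_{v_0}=1$. Take for $e$ the first of these, with upper end $v$. The heights covered by $e$ contribute more than $3/(2r_v)$ to \eqref{eq:main}. Hence $r_v\ge2$ and $\Theta<\frac34$, and $\Theta<\frac14$ if $r_v=2$.

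Suppose $z(v)<H$, and let $e'$ be a steepest edge reaching above $z(v)$. If its slope is at most $1$, then $f_x>1$ above $z(v)$. Otherwise $e'$ lies entirely above $z(v)$, because $S\le14$. So the heights above $z(v)$ contribute at least $H-z(v)$ or at least $\ell_{e'}$. By Lemmas \ref{lem:ages} and \ref{lem:orders}, both numbers are at least $\frac16$, and at least $\frac12$ if $\Theta<\frac14$. For $r_v=2$ this gives $A_D>\frac34+\frac12$. For $r_v\ge3$ we have $3/(2r_v)+\Theta\ge\frac56$, and again $A_D>1$.

Suppose $z(v)=H$. Then $N_v\ge13$, so $r_v=2$ by \eqref{eq:crude}. As $\Theta<\frac14$, all $r_w$ are at most $2$, there are no horizontal edges, and $M\le0$ at $v$. Thus $C_v$ has genus $7$, $\sigma$ is its hyperelliptic involution, and $\eta_v$ has divisor $24P$ for a Weierstrass point $P$. So $\eta_v$ is a square, contradicting $h\equiv0$.

\vspace{0.5em}
\textbf{(e)} \textit{Case of $g=8$ and $s\le\frac32$, with a cut \textup{(E2)}.} Here $f_x>1$ for all $x$, so $H+\Theta<1$.

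Suppose there are at least three levels. If their values of $\xi$ are all distinct, they are $0,\frac13,\frac12$, and then $H+\Theta\ge\frac14+\frac56$. So two of them coincide, whence $H\ge\frac12$ and $\Theta<\frac12$. The vertex $u$ of Lemma \ref{lem:orders} cannot occur, because $s\le\frac32$. Hence all $\xi$ vanish, and $H\ge1$ by \eqref{eq:xi}, a contradiction.

So there are two levels, and $v_0$ has at least eight vertical edges. By \eqref{eq:age} and \eqref{eq:crude} we get $r_{v_0}=1$, so $\sigma$ fixes every vertical edge. The upper differentials $\eta_v$ have no zeroes. If $\eta_v$ has a simple pole, then $C_v$ is rational, with four simple poles or with two simple poles and a double one. All of these are fixed, so $r_v=1$. Thus $\xi=0$ on both levels, $H=\frac12$ and $\Theta<\frac12$.

It follows that all $r_v$ are at most $2$ and that there are no horizontal edges. An upper vertex without poles would be a square, so there is a single upper vertex, and $\sigma=1$. An edge of slope $1$ then has length $H=\frac12$, contradicting \eqref{eq:length}.
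\end{proof}

\end{document}
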